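\documentclass[11pt]{amsart}

\usepackage{amsmath, amsthm, amssymb, amsfonts}

\newtheorem{lemma}{Lemma}[section]
\newtheorem{theorem}[lemma]{Theorem}
\newtheorem{prop}[lemma]{Proposition}

\theoremstyle{definition}
\newtheorem{definition}[lemma]{Definition}

\theoremstyle{remark}
\newtheorem{remark}[lemma]{Remark}

\newcommand{\CC}{\mathbb{C}}
\newcommand{\Qb}{\overline{\mathbb{Q}}}
\newcommand{\te}{\mathbb{T}}
\newcommand{\g}{\mathfrak{g}}
\newcommand{\Oc}{\mathcal{O}}
\newcommand{\Oe}{\mathcal{O}_{\epsilon}(G)}
\newcommand{\qe}{\mathbf{u}_{\epsilon}(\mathfrak{g})}
\newcommand{\JJ}{\mathcal{J}}
\newcommand{\Ga}{\Gamma}
\newcommand{\eps}{\varepsilon}
\newcommand{\ot}{\otimes}
\newcommand{\Fr}{\operatorname{Fr}}
\newcommand{\tr}{\operatorname{tr}}

\begin{document}

\title[Twisted characters and finite quantum groups]
{Twisted characters and extensions of finite quantum groups}
\author{Claude}
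\date{Autonomous unpublished manuscript}


\begin{abstract}
We attach to a finite-dimensional complex Hopf algebra a countable set
of numbers, formed by eigenvalues of linear combinations of twisted
characters. We then show that, for the quotient of a quantized
coordinate algebra at a root of 1 determined by a finite subgroup,
this set detects a matrix entry of each element of the subgroup.
Finally, we deduce a short proof of the theorem of Andruskiewitsch and
Garc\'\i a that every non-central finite subgroup gives infinitely many
non-isomorphic Hopf algebras of the same dimension, which are
non-semisimple, non-pointed and have non-pointed duals.
\end{abstract}

\maketitle

\section{Introduction}

The classification of finite-dimensional Hopf algebras needs a supply
of examples, together with a way of telling them apart. The first
infinite families of a fixed dimension, which disproved Kaplansky's
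tenth conjecture, consist of pointed Hopf algebras \cite{AS, BDG, Ge}.
Families that are neither pointed nor dual to pointed arise from
quantum subgroups.

\smallbreak
Fix a simple complex algebraic group $G$, connected and simply
connected, with Lie algebra $\g$. Fix also an odd integer $\ell\geq 3$,
not divisible by $3$ in type $G_2$, and a root of unity $\epsilon$ of
order $\ell$. An embedding $\sigma$ of a finite group $\Ga$ in $G$
determines a quotient $A_\sigma$ of the quantized coordinate algebra
$\Oe$, see \cite{Mu, AG1}. It is a central extension
\begin{equation*}
1\longrightarrow \Oc(\Ga)\longrightarrow A_\sigma\longrightarrow
\qe^*\longrightarrow 1
\end{equation*}
of dimension $|\Ga|\,\ell^{\dim\g}$. Andruskiewitsch and Garc\'\i a
proved in \cite[Thm. 4.17]{AG2} that, if $\sigma(\Ga)$ is not central,
then there are infinitely many embeddings of $\Ga$ whose Hopf algebras
are pairwise non-isomorphic, non-semisimple, non-pointed and have
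non-pointed duals. An earlier family for $SL_2$ is due to M\"uller
\cite[Thm. 5.13]{Mu}.

\smallbreak
The proof in \cite{AG2} first decides when two of the $A_\sigma$ are
isomorphic. This requires a criterion for central extensions, the
simplicity of $\qe$, the lifting of its automorphisms to $\Oe$, and the
list of one-dimensional representations of $\Oe$. The isomorphism
classes are then counted with group cohomology and Dynkin's
classification of maximal subalgebras.

\smallbreak
The aim of this paper is to prove the same theorem by means of a
numerical invariant. None of the results just listed is needed; in
particular, the isomorphism criteria \cite[Thms. 2.15 and 4.14]{AG2}
are neither used nor reproved. In Section \ref{sec:characters} we twist
the characters of the comodules of a finite-dimensional Hopf algebra
$A$ by the group-like elements of $A^*$. The eigenvalues of the
$\Qb$-linear combinations of these twisted characters form a countable
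set $\Sigma(A)$, which consists of algebraic numbers if $A$ or $A^*$ is
pointed. In Section \ref{sec:quotients} we find a matrix coefficient
$f$ of $G$ such that $\Sigma(A_\sigma)$ contains an $\ell$-th root of
$f(\sigma(\gamma))$ for each $\gamma\in\Ga$. In Section
\ref{sec:family} we check that $f$ is not constant on any non-central
conjugacy class, and Theorem \ref{thm:main} follows. The argument gives
a continuum of isomorphism classes. It also removes the assumption,
made in \cite{AG2}, that $\ell$ be prime to the determinant of the
symmetrized Cartan matrix.

\smallbreak
The idea is visible for $G=SL_2$. The two-dimensional comodule has
character $t_{11}+t_{22}$, and twisting by the group-like element $K$
gives $\epsilon t_{11}+\epsilon^{-1}t_{22}$. Thus $t_{11}$ is a
combination of twisted characters. On the other hand, in $A_\sigma$ the
element $t_{11}^{\ell}$ is the function
$\gamma\mapsto\sigma(\gamma)_{11}$, and this entry can be changed at
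will by conjugation when $\sigma(\gamma)$ is not central.

\smallbreak
Our family consists of conjugates of $\sigma$, as in \cite{AG2}.
Elements built from the characters of $A$ and of $A^*$ have been used
for semisimple Hopf algebras by Cuadra and Meir \cite{CM} to study
orders, and by Meir \cite{Me} as isomorphism invariants, following
Datt, Kodiyalam and Sunder \cite{DKS}. Twisted characters are a simple
instance of these constructions. The formula for the $\ell$-th power in
Lemma \ref{lem:power} is well known, and Lemma \ref{lem:class} rests on
the classical fact that the tensor product of a highest and a lowest
weight vector is cyclic. Both lemmas are proved below.

\subsection{Conventions}
We work over $\CC$, and $\Qb\subset\CC$ is the field of algebraic
numbers. We refer to \cite{Mo} for Hopf algebras, to \cite{Hu} for
algebraic groups and to \cite{DL, BG} for quantum groups. Results of
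\cite{AG2} are numbered as in the arXiv version. Modules and comodules
over Hopf algebras are finite-dimensional.

\smallbreak
Let $A$ be a finite-dimensional Hopf algebra. We identify right
$A$-comodules with left $A^*$-modules, and $A$ with $A^{**}$. The
group-like elements of $A$ form a finite group $G(A)$, and $G(A^*)$ is
the group of algebra maps $A\to\CC$. Recall that $A$ is \emph{pointed}
if and only if every simple $A^*$-module is one-dimensional. The
\emph{eigenvalues} of $a\in A$ are those of left multiplication by $a$.
They are the roots of the minimal polynomial of $a$, so they may be
computed in any subalgebra containing $a$.

\section{Twisted characters of Hopf algebras}\label{sec:characters}

Throughout this section $A$ is a finite-dimensional Hopf algebra.

\begin{definition}\label{def:invariant}
Let $M$ be an $A^*$-module and $\kappa\in G(A^*)$. The \emph{twisted
character} $\chi_{M,\kappa}\in A$ is given by
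$$\langle x,\chi_{M,\kappa}\rangle=\tr_M(x\kappa),\qquad x\in A^*.$$
We write $C(A)\subseteq A$ for the $\Qb$-linear span of all twisted
characters, and $\Sigma(A)\subseteq\CC$ for the set of all eigenvalues
of elements of $C(A)$.
\end{definition}

The definition involves no choices, so isomorphic Hopf algebras have
the same set $\Sigma(A)$.

\begin{lemma}\label{lem:invariant}
\begin{enumerate}
\item[$(a)$] The set $\Sigma(A)$ is countable.
\item[$(b)$] If $A$ or $A^*$ is pointed, then $\Sigma(A)\subseteq\Qb$.
\end{enumerate}
\end{lemma}

\begin{proof}
$(a)$ Traces are additive on composition factors. Hence $C(A)$ is
spanned over $\Qb$ by the finitely many $\chi_{M,\kappa}$ with $M$
simple. So $C(A)$ is countable, and each of its elements has finitely
many eigenvalues.

\smallbreak
$(b)$ Suppose that $A$ is pointed. A simple $A^*$-module $M$ is then
given by evaluation at some $g\in G(A)$, and
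$\chi_{M,\kappa}=\kappa(g)g$, where $\kappa(g)$ is a root of unity.
Thus $C(A)$ lies in the finite-dimensional $\Qb$-algebra $\Qb[G(A)]$,
and each of its elements satisfies a non-zero polynomial over $\Qb$.

Suppose that $A^*$ is pointed. The composition factors of the left
regular $A$-module are then one-dimensional. Hence every eigenvalue of
$a\in A$ equals $\phi(a)$ for some $\phi\in G(A^*)$. Now
$\phi(\chi_{M,\kappa})=\tr_M(\phi\kappa)$ is a sum of roots of unity,
because $\phi\kappa$ has finite order. Therefore
$\phi(C(A))\subseteq\Qb$.
\end{proof}

\section{Finite quotients of the quantized coordinate algebra}
\label{sec:quotients}

\subsection{Preliminaries}
Let $G$, $\ell$ and $\epsilon$ be as in the Introduction. Fix opposite
Borel subgroups $B^{\pm}$ of $G$, with simple roots
$\alpha_1,\dots,\alpha_n$ and weight lattice $P$. Normalize the
invariant inner product so that short roots have squared length $2$.
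The integers $d_i=(\alpha_i,\alpha_i)/2$ are then prime to $\ell$. For
a dominant weight $\lambda$, let $V(\lambda)$ be the simple $G$-module
of highest weight $\lambda$.

\smallbreak
Let $U$ be Lusztig's divided power algebra of $\g$ at $\epsilon$, with
$K_i^{\ell}=1$; this is the complex form of the algebra
$\Ga_\epsilon(\g)$ of \cite{DL}. It has a triangular decomposition
$U=U^-U^0U^+$, where $U^+$ and $U^-$ are generated by the divided
powers $E_i^{(r)}$ and $F_i^{(r)}$. Each $\mu\in P$ defines an algebra
map $\mu:U^0\to\CC$, with
\begin{equation}\label{eq:weight}
\mu(K_i)=\epsilon^{d_i\langle\mu,\alpha_i^\vee\rangle}.
\end{equation}
A \emph{weight module} is a $U$-module $M=\bigoplus_{\mu\in P}M_\mu$
such that $U^0$ acts on $M_\mu$ through $\mu$. The elements $E_i^{(r)}$
and $F_i^{(r)}$ shift weights by $r\alpha_i$ and $-r\alpha_i$, and
weights add in tensor products. The Frobenius--Lusztig kernel $\qe$ is
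the Hopf subalgebra of $U$ generated by the $E_i$, $F_i$ and $K_i$.

\smallbreak
From the theory of $\Oe$ we use only the following basic facts, which
underlie the construction of $A_\sigma$.

\begin{theorem}\label{thm:basic}
\begin{enumerate}
\item[$(a)$] \cite[4.1 and 6.1]{DL} $\Oe$ is a Hopf subalgebra of the
finite dual $U^{\circ}$. For $\lambda$ dominant, it contains the matrix
coefficients of the Weyl module $W(\lambda)$, a weight module with the
same weights and multiplicities as $V(\lambda)$.

\item[$(b)$] \cite{Lu}, \cite[Thm. 6.3 and Prop. 6.4]{DL} The quantum
Frobenius map $\Fr:U\to U(\g)$ turns a rational $G$-module into a
weight module, multiplying the weights by $\ell$. Its transpose
identifies $\Oc(G)$ with a central Hopf subalgebra of $\Oe$.

\item[$(c)$] \cite[III.7.11]{BG} As a module over $\Oc(G)$, $\Oe$ is
free of rank $\ell^{\dim\g}$.

\item[$(d)$] \cite[III.7.10]{BG} Restriction of functionals is a
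surjective Hopf algebra map $\Oe\to\qe^*$, whose kernel is generated by
the functions in $\Oc(G)$ that vanish at $1$. \qed
\end{enumerate}
\end{theorem}

Let $\Ga$ be a finite group and $\sigma:\Ga\to G$ an embedding, that
is, an injective homomorphism. Let $\JJ\subseteq\Oc(G)$ be the Hopf
ideal of functions vanishing on $\sigma(\Ga)$. By definition,
$$A_\sigma=\Oe/\JJ\Oe=\Oe\ot_{\Oc(G)}\Oc(\Ga).$$
We write $\bar a$ for the class of $a\in\Oe$ in the Hopf algebra
$A_\sigma$. By $(c)$, $A_\sigma$ is free of rank $\ell^{\dim\g}$ over
$\Oc(\Ga)$. So $\Oc(\Ga)$ is a subalgebra of $A_\sigma$, and
$\bar h=h\circ\sigma$ for $h\in\Oc(G)$. The elements of $\JJ$ vanish at
$1$, so the map in $(d)$ factors through $A_\sigma$. By transposition,
$\qe$ is a Hopf subalgebra of $A_\sigma^*$.

\begin{lemma}\label{lem:nonss}
$A_\sigma$ has dimension $|\Ga|\,\ell^{\dim\g}$ and is not semisimple.
\end{lemma}

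\begin{proof}
The dimension follows from freeness over $\Oc(\Ga)$. The elements $1$,
$K_1$, $E_1$ of $\qe\subseteq A_\sigma^*$ are linearly independent,
$K_1$ is group-like, and $\Delta(E_1)=E_1\ot1+K_1\ot E_1$. Therefore
$$a\longmapsto\begin{pmatrix}
\langle K_1,a\rangle&\langle E_1,a\rangle\\
0&\langle 1,a\rangle\end{pmatrix}$$
is an algebra map from $A_\sigma$ onto the algebra of upper triangular
$2\times2$ matrices, which is not semisimple.
\end{proof}

\subsection{A highest weight coefficient}
Choose a non-zero $\lambda\in P$ \emph{of minimal length}. Moving it by
the Weyl group, we may take it dominant. Put $V=V(\lambda)$ and
$W=W(\lambda)$. Let $v\in V$ be a highest weight vector, and let
$v^*\in V^*$ take the value $1$ at $v$ and vanish on the other weight
spaces. Choose $w\in W$ and $w^*\in W^*$ in the same way. Define
$f\in\Oc(G)$ and $c\in\Oe$ by
$$f(g)=v^*(gv),\quad g\in G,\qquad\qquad c(x)=w^*(xw),\quad x\in U.$$

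\begin{lemma}\label{lem:power}
The equality $c^{\ell}=f$ holds in $\Oe$.
\end{lemma}

\begin{proof}
Let $M$ be a weight module whose weights are all $\leq\ell\lambda$,
with $M_{\ell\lambda}=\CC m\neq0$. Let $m^*\in M^*$ take the value $1$
at $m$ and vanish on the other weight spaces. Since the generators of
$U^+$ raise weights and those of $U^-$ lower them,
$$m^*(x^-x^0x^+m)=\eps(x^-)\,(\ell\lambda)(x^0)\,\eps(x^+),
\qquad x^{\pm}\in U^{\pm},\ x^0\in U^0,$$
where $\eps$ is the counit. Thus the functional $x\mapsto m^*(xm)$ on
$U$ does not depend on $M$. For $M=W^{\ot\ell}$ it is $c^{\ell}$. For
$M=V$, with $U$ acting through $\Fr$, it is $f$.
\end{proof}

The following proposition is the main step. It shows that the abstract
Hopf algebra $A_\sigma$ determines the values of $f$ on $\sigma(\Ga)$
up to countably many possibilities.

\begin{prop}\label{prop:key}
For every embedding $\sigma:\Ga\to G$ and every $\gamma\in\Ga$, the set
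$\Sigma(A_\sigma)$ contains an $\ell$-th root of $f(\sigma(\gamma))$.
\end{prop}

\begin{proof}
Let $\te\subseteq G(A_\sigma^*)$ be the finite abelian group generated
by $K_1,\dots,K_n$. We claim that no weight $\mu\neq\lambda$ of $W$
agrees with $\lambda$ on $\te$. Indeed, the $d_i$ are prime to $\ell$,
so by \eqref{eq:weight} such a weight would satisfy
$\lambda-\mu\in\ell P$. The minimality of $\lambda$ would then give
$|\lambda-\mu|\geq\ell|\lambda|\geq3|\lambda|$. But $\mu$ lies in the
convex hull of the Weyl group orbit of $\lambda$, so
$|\mu|\leq|\lambda|$ and $|\lambda-\mu|\leq2|\lambda|$. This proves the
claim.

\smallbreak
Take a basis $w_1=w,w_2,\dots,w_d$ of $W$ consisting of vectors of
weights $\mu_1=\lambda,\mu_2,\dots,\mu_d$; note that
$\mu_j\neq\lambda$ for $j>1$. Let $t_{ij}\in\Oe$ be the corresponding
matrix coefficients, so that $t_{11}=c$. Then $W$ is an
$A_\sigma$-comodule via $w_j\mapsto\sum_iw_i\ot\bar t_{ij}$. Each
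$K\in\te$ acts on $w_j$ by $\mu_j(K)$, whence
$\chi_{W,K}=\sum_j\mu_j(K)\,\bar t_{jj}$. By the claim and the
orthogonality of the characters of $\te$,
\begin{equation}\label{eq:average}
\bar c=\frac1{|\te|}\sum_{K\in\te}\lambda(K)^{-1}\chi_{W,K}
\ \in\ C(A_\sigma).
\end{equation}

By Lemma \ref{lem:power}, $\bar c^{\,\ell}$ is the function
$f\circ\sigma\in\Oc(\Ga)$, and the eigenvalues of a function on $\Ga$
are its values. So $f(\sigma(\gamma))$ is an eigenvalue of
$\bar c^{\,\ell}$, and hence the $\ell$-th power of an eigenvalue of
$\bar c$.
\end{proof}

\section{An uncountable family of Hopf algebras}\label{sec:family}

It remains to see that the values of $f$ change under conjugation.

\begin{lemma}\label{lem:class}
If $s\in G$ is not central, then the set
$Z_s=\{f(g^{-1}sg)\mid g\in G\}$ has the cardinality of the continuum.
\end{lemma}

\begin{proof}
Since $G$ is connected, $Z_s$ is a connected subset of $\CC$. So it
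suffices to show that $Z_s$ is not a single point. Suppose that
$Z_s=\{z\}$, and consider the regular function
$$\beta(g,h)=v^*\big(g^{-1}(s-z)hv\big)$$
on $G\times G$, where $s-z$ is taken in $\operatorname{End}V$. By
assumption $\beta(g,g)=0$ for all $g$. The line $\CC v$ is stable under
$B^+$ and the line $\CC v^*$ is stable under $B^-$, so
$\beta(gb_-,gb_+)=0$ for all $g\in G$ and $b_\pm\in B^\pm$. In other
words, $\beta(g,h)=0$ whenever $g^{-1}h\in B^-B^+$. The big cell
$B^-B^+$ is dense in $G$ by \cite[28.5]{Hu}, so $\beta=0$.

As $V$ is simple, the translates of $v$ span $V$ and those of $v^*$
span $V^*$. Hence $s$ acts on $V$ as the scalar $z$. The elements
acting on $V$ as scalars form a closed normal subgroup of $G$, which is
proper because $\lambda\neq0$. Since $G$ is simple, this subgroup is
central. This contradicts the hypothesis on $s$.
\end{proof}

We can now prove \cite[Thm. 4.17]{AG2}, in a stronger form.

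\begin{theorem}\label{thm:main}
Let $\Ga$ be a finite group and $\sigma:\Ga\to G$ an embedding whose
image is not central. There is a family $\{\sigma_j\}_{j\in J}$ of
conjugates of $\sigma$, with $J$ of the cardinality of the continuum,
such that:
\begin{enumerate}
\item[$(a)$] the Hopf algebras $A_{\sigma_j}$ have dimension
$|\Ga|\,\ell^{\dim\g}$ and are not semisimple;
\item[$(b)$] neither $A_{\sigma_j}$ nor $A_{\sigma_j}^*$ is pointed;
\item[$(c)$] the Hopf algebras $A_{\sigma_j}$ are pairwise
non-isomorphic.
\end{enumerate}
\end{theorem}

\begin{proof}
Pick $\gamma\in\Ga$ such that $s=\sigma(\gamma)$ is not central. For
each $z\in Z_s$ choose a conjugate $\sigma_z$ of $\sigma$ with
$f(\sigma_z(\gamma))=z$. By Proposition \ref{prop:key},
\begin{equation}\label{eq:root}
\Sigma(A_{\sigma_z})\text{ contains an $\ell$-th root of }z.
\end{equation}
Let $Z$ be the set of transcendental numbers in $Z_s$. It has the
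cardinality of the continuum by Lemma \ref{lem:class}. For $z\in Z$,
property $(a)$ holds by Lemma \ref{lem:nonss}, and property $(b)$ holds
by \eqref{eq:root} and Lemma \ref{lem:invariant} $(b)$.

\smallbreak
Call $z,z'\in Z$ equivalent if $A_{\sigma_z}\simeq A_{\sigma_{z'}}$. By
\eqref{eq:root}, every $z'$ equivalent to $z$ is the $\ell$-th power of
an element of $\Sigma(A_{\sigma_z})$. So each equivalence class is
countable, by Lemma \ref{lem:invariant} $(a)$, and there is a continuum
of classes. Any set $J\subseteq Z$ of representatives satisfies $(c)$.
\end{proof}

\begin{remark}
The map sending $z\in Z_s$ to the isomorphism class of $A_{\sigma_z}$
even has finite fibres. Indeed, a finite-dimensional Hopf algebra $A$
contains only finitely many elements of the form
$|F|^{-1}\sum_{\kappa\in F}\psi(\kappa)\chi_{M,\kappa}$, where $F$ is a
subgroup of $G(A^*)$, $\psi:F\to\CC^{\times}$ is a homomorphism and
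$\dim M=\dim V$. By \eqref{eq:average}, $\bar c$ is one of them when
$A=A_{\sigma_z}$. Thus any infinite subset of $Z_s$, whether or not its
elements are transcendental, gives infinitely many isomorphism classes.
\end{remark}

\end{document}
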